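\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\al}{\alpha}

\begin{document}

\title{The tautological equation in $\Mbar_{3,1}$ via tails and nine integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The codimension 3 equation of Arcara--Lee and Kimura--Liu on $\Mbar_{3,1}$
is proved by a short hand calculation. Its coefficients are found from three
$2\times2$ linear systems and substitution.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the boundary expression for $\psi^3$ on
$\Mbar_{3,1}$ obtained by Arcara and Lee \cite{AL} and, in another basis, by
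Kimura and Liu \cite{KL}. There are three steps.
\begin{enumerate}
\item As in \cite{AL}, a Betti number forces a relation $E=0$ among thirty
classes.
\item We integrate $E$ against nine classes, each of which vanishes on most of
the thirty.
\item We cut off a tail of genus one or two from $E$.
\end{enumerate}

The simplification comes from the choice of the nine classes. Three are
multiples of the third Chern character of the Hodge bundle, and see only six
terms of $E$. The other six ignore elliptic tails, and sort the remaining
terms by the dimensions of their vertices. With this choice the coefficients
come out one or two at a time.

We write decorated graphs as in \cite{AL}, leaving out the symbol $\partial$.
A bracket $\w{\cdots}_g$ is a vertex of genus $g$, with $g=0$ omitted. Its
letters are half-edges, a repeated letter is an edge, and $x$ is the marked
point. A subscript on a letter is a power of its $\psi$ class. A product of
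brackets stands for the push-forward under the gluing map, not divided by the
number of automorphisms. All coefficients are rational.

\begin{theorem*}
The following equation holds in the cohomology and in the Chow ring of
$\Mbar_{3,1}$.
\begin{align*}
\w{x_3}_3={}
&-\tfrac{5}{72}\w{x\mu\nu}\w{\mu\nu\al}\w{\al}_2
 -\tfrac{1}{252}\w{x_1\mu}_2\w{\mu\al\al}
 +\tfrac{5}{72}\w{x\mu\mu\nu}\w{\nu_1}_2\\
&+\tfrac{5}{42}\w{x\mu\nu}\w{\mu_1\nu}_2
 +\tfrac{41}{21}\w{x\mu\nu}\w{\mu}_1\w{\nu_1}_2
 -\tfrac{11}{40320}\w{x\mu\nu\nu}\w{\mu\al\al}_1\\
&-\tfrac{1}{13440}\w{x\mu\nu\nu}_1\w{\mu\al\al}
 -\tfrac{1}{8064}\w{x\mu}_1\w{\mu\nu\nu\al\al}
 +\tfrac{191}{120960}\w{x\mu\nu\nu\al\al}\w{\mu}_1\\
&-\tfrac{1}{5040}\w{x\mu\nu}\w{\mu\nu\al\al}_1
 -\tfrac{1}{4032}\w{x\mu\nu}_1\w{\mu\nu\al\al}
 +\tfrac{17}{2880}\w{x\mu\nu\al\al}\w{\mu\nu}_1\\
&+\tfrac{1}{840}\w{x\mu}_1\w{\mu\nu}_1\w{\nu\al\al}
 -\tfrac{1}{336}\w{x\mu\nu}_1\w{\mu}_1\w{\nu\al\al}\\
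&-\tfrac{1}{126}\w{x\mu\nu}\w{\mu}_1\w{\nu\al\al}_1
 -\tfrac{23}{5040}\w{x\mu\nu\nu}\w{\mu\al}_1\w{\al}_1\\
&-\tfrac{17}{5040}\w{x\mu}_1\w{\mu\nu\al\al}\w{\nu}_1
 +\tfrac{113}{2520}\w{x\mu\nu\al\al}\w{\mu}_1\w{\nu}_1\\
&+\tfrac{1}{210}\w{x\mu\nu\al}\w{\mu\nu\al}_1
 +0\,\w{x\mu\nu\al}_1\w{\mu\nu\al}
 -\tfrac{1}{84}\w{x\mu}_1\w{\mu\nu\al}\w{\nu\al}_1\\
&+\tfrac{211}{1260}\w{x\mu\nu\al}\w{\mu\nu}_1\w{\al}_1
 +\tfrac{1}{1260}\w{x\mu\nu}_1\w{\mu\nu\al}\w{\al}_1\\
&-\tfrac{1}{630}\w{x\mu\nu}\w{\mu\nu\al}_1\w{\al}_1
 +\tfrac{11}{140}\w{x\mu\nu}\w{\mu\al}_1\w{\nu\al}_1\\
&-\tfrac{4}{35}\w{x\mu\nu}\w{\mu}_1\w{\nu\al}_1\w{\al}_1
 +\tfrac{2}{105}\w{x\mu}_1\w{\mu\nu\al}\w{\nu}_1\w{\al}_1\\
&+\tfrac{89}{210}\w{x\mu\nu\al}\w{\mu}_1\w{\nu}_1\w{\al}_1
 +\tfrac{1}{53760}\w{x\mu\mu\nu\nu\al\al}.
\end{align*}
Up to a scalar, it is the only relation among these thirty classes.
\end{theorem*}

The equation involves the graph without edges, so it is not induced from
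relations in lower genus.

\begin{remarks*}
(i) The coefficients are those listed at the end of \cite{AL}. The theorem
displayed in the introduction of the 2005 preprint omits the fourteen minus
signs. This is a misprint: without them, equation \eqref{I4} below would read
$35=10+9+54$.

(ii) Arcara and Lee derive 49 linear equations from Lee's invariance
constraint, which amounts to restriction to the boundary (cf.~\cite{FSZ}). The
twenty equations of our Section~4 are among their first thirty, and we derive
them in full. Their last nineteen are the hard ones. These require the
codimension 3 relations on $\Mbar_{2,2}$ and $\Mbar_{2,3}$, including those
induced by Getzler's elliptic relation and the Belorousski--Pandharipande
relation. None of that is needed here, nor is the reduction of all strata to
the thirty classes. In its place we use Mumford's formula for the Hodge bundle
and a few tabulated $\psi$ integrals.

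(iii) Testing a relation against known integrals is the method of Kimura and
Liu. They solve a linear system in 29 unknowns built from the Gromov--Witten
invariants of a point and of $\mathbb P^1$, the latter found by computer. Five
of our nine integrals, namely \eqref{I4} and \eqref{I6}--\eqref{I9},
correspond to their equations for a point. Wang \cite{Wa} recovered the
equation from Pixton's relations, also by computer. A boundary expression for
$\psi^g$ without $\kappa$ classes exists in every genus \cite{CJWZ}; we do not
use this.

(iv) Our use of $\ch_3$ is modelled on Faber's use of $\ch_{2g-1}$ to discard
the boundary of $\Mbar_g$ \cite{Fa2}. The class $\eta$ below is the pointed
form of the Cornalba--Harris class $11\lambda-\delta$ \cite{CH}.
\end{remarks*}

\section{Thirty classes on $\Mbar_{3,1}$}

We keep the numbering of \cite{AL}.
{\small
\[
\begin{array}{r@{\ }l@{\quad}r@{\ }l@{\quad}r@{\ }l}
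(1)&\w{x_3}_3&
(2)&\w{x\mu\nu}\w{\mu\nu\al}\w{\al}_2&
(3)&\w{x_1\mu}_2\w{\mu\al\al}\\
(4)&\w{x\mu\mu\nu}\w{\nu_1}_2&
(5)&\w{x\mu\nu}\w{\mu_1\nu}_2&
(6)&\w{x\mu\nu}\w{\mu}_1\w{\nu_1}_2\\
(7)&\w{x\mu\nu\nu}\w{\mu\al\al}_1&
(8)&\w{x\mu\nu\nu}_1\w{\mu\al\al}&
(9)&\w{x\mu}_1\w{\mu\nu\nu\al\al}\\
(10)&\w{x\mu\nu\nu\al\al}\w{\mu}_1&
(11)&\w{x\mu\nu}\w{\mu\nu\al\al}_1&
(12)&\w{x\mu\nu}_1\w{\mu\nu\al\al}\\
(13)&\w{x\mu\nu\al\al}\w{\mu\nu}_1&
(14)&\w{x\mu}_1\w{\mu\nu}_1\w{\nu\al\al}&
(15)&\w{x\mu\nu}_1\w{\mu}_1\w{\nu\al\al}\\
(16)&\w{x\mu\nu}\w{\mu}_1\w{\nu\al\al}_1&
(17)&\w{x\mu\nu\nu}\w{\mu\al}_1\w{\al}_1&
(18)&\w{x\mu}_1\w{\mu\nu\al\al}\w{\nu}_1\\
(19)&\w{x\mu\nu\al\al}\w{\mu}_1\w{\nu}_1&
(20)&\w{x\mu\nu\al}\w{\mu\nu\al}_1&
(21)&\w{x\mu\nu\al}_1\w{\mu\nu\al}\\
(22)&\w{x\mu}_1\w{\mu\nu\al}\w{\nu\al}_1&
(23)&\w{x\mu\nu\al}\w{\mu\nu}_1\w{\al}_1&
(24)&\w{x\mu\nu}_1\w{\mu\nu\al}\w{\al}_1\\
(25)&\w{x\mu\nu}\w{\mu\nu\al}_1\w{\al}_1&
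(26)&\w{x\mu\nu}\w{\mu\al}_1\w{\nu\al}_1&
(27)&\w{x\mu\nu}\w{\mu}_1\w{\nu\al}_1\w{\al}_1\\
(28)&\w{x\mu}_1\w{\mu\nu\al}\w{\nu}_1\w{\al}_1&
(29)&\w{x\mu\nu\al}\w{\mu}_1\w{\nu}_1\w{\al}_1&
(30)&\w{x\mu\mu\nu\nu\al\al}
\end{array}
\]}

Getzler and Looijenga \cite{GL} showed that $\dim H^6(\Mbar_{3,1})=29$; see
also \cite{Be}. So there is a relation
\[
E:=\sum_{k=1}^{30}c_k\,(k)=0
\]
in cohomology whose coefficients are not all zero. The cycle class map of
$\Mbar_{3,1}$ is an isomorphism \cite{CL}, so $E=0$ in the Chow ring as well.
It remains to show that any such relation is a multiple of the one in the
Theorem. To clear denominators, put
\[
c_1=-120960\,t,\qquad N=24\cdot120960=2903040 .
\]

An \emph{elliptic tail} is an undecorated factor $\w{\mu}_1$. Thirteen of the
classes have one:
\[
(6),\ (10),\ (15)\text{--}(19),\ (23)\text{--}(25),\ (27)\text{--}(29).
\]
Define the dimension of a vertex of genus $g$ and valence $n$ to be $3g-3+n$
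minus the degree of its decoration. The \emph{type} of a graph lists the
dimension of the vertex carrying $x$, followed by the other nonzero
dimensions. The sixteen boundary classes without elliptic tails have these
types.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{type}&4&3;1&2;2&1;3&0;4&0;2,2\\ \hline
k&3,8,21,30&12&9,13,14,22&4,7,20&2,5,11&26
\end{array}
\]

\section{Setting $\int\theta E=0$}

\subsection*{The numbers used}
Write $[k_1,\dots,k_n]_g=\int_{\Mbar_{g,n}}\prod\psi_i^{k_i}$. We use the
string and dilaton equations, the values $[0,0,0]_0=1$ and $[1]_1=\frac1{24}$,
and the following Witten--Kontsevich numbers, tabulated for instance in
\cite[\S2.1]{KL}:
\begin{gather*}
[4]_2=\tfrac1{1152},\qquad [2,3]_2=\tfrac{29}{5760},\qquad
[2,2,2]_2=\tfrac7{240},\\
[7]_3=\tfrac{35}N,\qquad [2,6]_3=\tfrac{539}N,\qquad
[3,5]_3=\tfrac{1006}N,\qquad [4,4]_3=\tfrac{1214}N,\\
[2,3,4]_3=\tfrac{13452}N,\qquad [3,3,3]_3=\tfrac{17490}N .
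\end{gather*}
The $\kappa$ classes are those of \cite{AC}. In an integral of $\psi$ classes,
a factor $\kappa_a$ adds an entry $a+1$, and a factor $\kappa_2^2+\kappa_4$
adds the entries $3,3$.

Let $\mathbb E$ be the Hodge bundle, and set
\[
\lambda=\ch_1(\mathbb E),\qquad \gamma=-720\ch_3(\mathbb E),\qquad
\eta=\kappa_1-\lambda .
\]
On a stratum, each of $\kappa_a,\lambda,\gamma,\eta$ restricts to the sum of
the same classes on the vertices. Mumford's formula \cite{Mu,Fa1} reads
\[
12\lambda=\kappa_1-\sum\psi_i+\tfrac12\iota_*1,\qquad
\gamma=\kappa_3-\sum\psi_i^3+
\tfrac12\iota_*(\psi_+^2-\psi_+\psi_-+\psi_-^2),
\]
where $\iota$ is the union of the one-node gluing maps, with the two branches
$\pm$ ordered. It gives
\begin{align*}
\textstyle\int_{\Mbar_2}\gamma
 &=\tfrac1{1152}+\tfrac1{48}-\tfrac1{1152}=\tfrac1{48},\\
\textstyle12\int_{\Mbar_{2,1}}\psi^3\lambda
 &=[2,3]_2-[4]_2+\tfrac12[3,0,0]_1=12\cdot\tfrac1{480},\\
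\textstyle12\int_{\Mbar_{3,1}}\psi^6\lambda
 &=[2,6]_3-[7]_3+\tfrac12[6,0,0]_2=12\cdot147/N,\\
\textstyle\int_{\Mbar_{3,1}}\psi^4\gamma
 &=[4,4]_3-[7]_3+[4,2,0]_2-\tfrac12[4,1,1]_2-[4,1]_2[1]_1\\
 &=(1214-35+22176-15120-315)/N=7920/N,\\
\textstyle\int_{\Mbar_{3,1}}\psi^3\gamma\kappa_1
 &=[2,3,4]_3-[2,6]_3-[3,5]_3+[2,3,2,0]_2-\tfrac12[2,3,1,1]_2\\
 &\qquad-[2,3,1]_2[1]_1+[2,3]_2[2,0]_1\\
 &=(13452-539-1006+201600-146160-2436+609)/N\\
 &=65520/N,\\
\textstyle12\int_{\Mbar_{3,1}}\psi^3\gamma\lambda
 &=\textstyle(65520-7920)/N+\tfrac12\int_{\Mbar_{2,3}}\psi_1^3\gamma
  =12\cdot9840/N .
\end{align*}
In the last line we used $\int_{\Mbar_{2,n}}\psi_1^n\gamma=\frac1{24}$, which
follows from the first line by the string and dilaton equations. In the same
way $\int_{\Mbar_{2,1}}\kappa_1\gamma=\frac1{24}$ and
$\int_{\Mbar_{2,2}}\psi_1\kappa_1\gamma=\frac4{24}$.

Each equation in the rest of this section is $24\int\theta E=0$, for the
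class $\theta$ written to its left.

\subsection*{Multiples of $\gamma$}
The class $\gamma$ vanishes in genus zero and one, so it kills (7)--(30). On
(2)--(6) it must sit at the genus two vertex, where $\gamma\lambda=0$. The
numbers above give
\begin{align}
\gamma\lambda:&& 9840\,t&=\tfrac1{24}c_6,\tag{I1}\label{I1}\\
\gamma\psi:&& 7920\,t&=c_3+c_4,\tag{I2}\label{I2}\\
\gamma\kappa_1:&& 65520\,t&=c_2+c_4+4(c_3+c_5)+\tfrac1{24}c_6.
\tag{I3}\label{I3}
\end{align}

\subsection*{Classes that ignore elliptic tails}
The classes $\eta,\kappa_2,\kappa_3,\kappa_4$ vanish on $\Mbar_{1,1}$. Hence a
polynomial in these and $\psi=\psi_x$ integrates to zero on every graph with
an elliptic tail. We take one such polynomial for each type, in the order of
the table of types. For dimension reasons each sees only type $4$ and its own
type, except that the last also sees $2;2$ and $0;4$. The integrals over the
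classes of type $4$ are as follows.
{\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
&\psi^4&\psi^3\eta&\psi^2\kappa_2&\psi\kappa_3&\kappa_4&\kappa_2^2+\kappa_4\\
\hline
(1)&[7]_3&[2,6]_3-\frac{147}N&[3,5]_3&[4,4]_3&[3,5]_3&[3,3,3]_3\\
(3)&\frac1{1152}&\frac{11}{1440}-\frac1{480}&\frac{29}{2880}&\frac{11}{1440}
   &\frac1{288}&\frac{29}{576}\\
(8),(21)&\frac1{24}&\frac7{24}-\frac1{24}&\frac7{24}&\frac4{24}&\frac1{24}
   &\frac{14}{24}\\
(30)&1&10&10&5&1&20
\end{array}
\]}%
In the last two columns, (5) has the same values as (3), (11) has the same
values as (8), and (2) has the values $\frac1{1152}$ and $\frac{29}{2880}$.
The integral of $\psi\kappa_3$ over (4) is $[4,1]_2=\frac1{384}$. Every other
vertex integral that occurs is that of a single $\psi^d$ or $\kappa_d$, and
equals $1$ in genus zero and $\frac1{24}$ in genus one. With $s:=c_8+c_{21}$
we obtain
\begin{align}
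\psi^4:&& 35\,t&=\tfrac1{48}c_3+s+24c_{30},\tag{I4}\label{I4}\\
\psi^3\eta:&& 392\,t&=\tfrac2{15}c_3+6s+240c_{30}+c_{12},
 \tag{I5}\label{I5}\\
\psi^2\kappa_2:&& 1006\,t&=\tfrac{29}{120}c_3+7s+240c_{30}+c_9+c_{13}
 +\tfrac1{24}(c_{14}+c_{22}),\tag{I6}\label{I6}\\
\psi\kappa_3:&& 1214\,t&=\tfrac{11}{60}c_3+4s+120c_{30}+\tfrac1{16}c_4
 +c_7+c_{20},\tag{I7}\label{I7}\\
\kappa_4:&& 1006\,t&=\tfrac1{48}(c_2+4c_3+4c_5)+s+24c_{30}+c_{11},
 \tag{I8}\label{I8}\\
\kappa_2^2+\kappa_4:&& 17490\,t&=\tfrac{29}{120}(c_2+5c_3+5c_5)
 +14(s+c_{11})+480c_{30}\tag{I9}\label{I9}\\
&&&\qquad+2(c_9+c_{13})+\tfrac1{12}(c_{14}+c_{22}+c_{26}).\notag
\end{align}

\section{Setting $P(E)=0$ and $Q(E)=0$}

Let $\xi$ be one of the two gluing maps
\[
\xi_1:\Mbar_{1,\{i\}}\times\Mbar_{2,\{x,y\}}\to\Mbar_{3,1},\qquad
\xi_2:\Mbar_{1,\{x,i\}}\times\Mbar_{2,\{y\}}\to\Mbar_{3,1},
\]
which join $i$ to $y$. By the excess intersection formula
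\cite[Appendix~A]{GP}, the pull-back of a graph under $\xi$ is the sum over
all ways to separate it into two graphs of the prescribed genera and markings
by one of two moves.
\begin{itemize}
\item \emph{Cut} an edge into legs $i,y$, and multiply by $-\psi_i-\psi_y$.
\item \emph{Split} a vertex into two stable vertices with new legs $i$ and
$y$, sharing out its genus and its half-edges.
\end{itemize}
With $\pr$ the projection to the genus two factor, we define
\[
P(Z)=\pr_*\xi_1^*Z,\qquad
Q(Z)=\pr_*\big((1+\psi_x+\psi_x^2)\,\xi_2^*Z\big).
\]
A $\psi$ class on a genus one vertex is removed by the usual recursion
\cite{Ge}
\begin{equation}\tag{R}\label{R}
\w{y_1S}_1=\tfrac1{24}\w{yS\nu\nu}
+\sum_{I\sqcup J=S,\ I\ne\emptyset}\w{yI\nu}\w{\nu J}_1 .
\end{equation}

\subsection*{Codimension 2 in genus two}
If $(k)$ has an elliptic tail, let $e_k\in H^4(\Mbar_{2,2})$ be obtained by
replacing one tail with the leg $y$. For example,
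$e_6=\w{xy\nu}\w{\nu_1}_2$. The choice of tail matters only for $k=27$, where
we put
\[
e_{27}=\w{x\mu\nu}\w{\mu}_1\w{\nu y}_1,\qquad
e'=\w{xy\nu}\w{\nu\al}_1\w{\al}_1 .
\]
Apart from $e_6$, these are exactly the thirteen codimension 2 strata of
$\Mbar_{2,2}$. On $\Mbar_{2,1}$ we put $\psi=\psi_y$ and
\begin{gather*}
A=\w{y\mu}_1\w{\mu\al\al},\quad B=\w{y\mu\nu}\w{\mu\nu}_1,\quad
C=\w{y\nu\nu\al\al},\quad D=\w{y\al\al}_1,\\
U=\w{y\mu\nu\nu}\w{\mu\al\al},\quad V=\w{y\mu\nu}\w{\mu\nu\al\al}.
\end{gather*}
In this notation the relations of Mumford and Getzler (\cite{Ge}; we follow
the statement in \cite[\S5.3]{Po}) are
\begin{align}
\psi^2={}&-\tfrac1{240}A+\tfrac1{10}B+\tfrac1{960}C
 +\tfrac{13}{240}\w{y\mu\al\al}\w{\mu}_1
 +\tfrac7{10}\w{y\mu\nu}\w{\mu}_1\w{\nu}_1,\tag{M}\label{M}\\
\psi_x\psi_y={}&3e_6+\tfrac1{576}e_{10}-\tfrac1{80}e_{15}
 +\tfrac1{48}(e_{17}+e_{18})+\tfrac{23}{240}e_{19}+\tfrac7{30}e_{23}
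 \tag{G}\label{G}\\
&+\tfrac1{30}(e_{24}+e_{25}-e_{16})+\tfrac45(e_{27}+e_{28}-e')
 +\tfrac{13}{10}e_{29}.\notag
\end{align}

Getzler also shows that $H^4(\Mbar_{2,2})$ has dimension 14 and is spanned by
products of $\psi$ classes and boundary divisors. Every such product lies in
the span of the $e_k$ and $e'$, by \eqref{M}, \eqref{G} and the fact that
$\psi$ classes in genus at most one are sums of boundary divisors. So these
fourteen classes form a basis.

\subsection*{Tails of genus one}
The only stable graphs for $\Mbar_{1,1}$ are $\w{i}_1$ and $\w{i\al\al}$.
Therefore $P$ is the sum of all possible single replacements of three kinds:
\begin{itemize}
\item a tail $\w{\mu}_1$ becomes the leg $y$, with factor $-\frac1{24}$;
\item a tail $\w{\mu\al\al}$ becomes the leg $y_1$, with factor $-1$;
\item any other loop $\al\al$ becomes the leg $y$, with factor $1$.
\end{itemize}
Applying \eqref{R} in the cases (8), (14) and (15), we find
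\begin{align*}
P(8)&=e_{15}-\tfrac1{24}e_{10}-e_{16}-e_{18}-e_{19}-2e_{23}-2e_{24},\\
P(14)&=-\tfrac1{24}e_{18}-e_{28},\\
P(15)&=-\tfrac1{24}(e_{15}+e_{19})-e'-e_{28}-e_{29},
\end{align*}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
P(3)=-\psi_x\psi_y,&P(4)=e_6,&P(7)=e_{16}+e_{17},\\
P(9)=2e_{18},&P(10)=2e_{19}-\frac1{24}e_{10},&P(11)=e_{25},\\
P(12)=e_{24},&P(13)=e_{23},&P(16)=e_{27}-\frac1{24}e_{16},\\
P(17)=e'-\frac1{24}e_{17},&P(18)=e_{28}-\frac1{24}e_{18},
 &P(19)=e_{29}-\frac1{12}e_{19},\\
P(27)=-\frac1{24}(e_{27}+e'),&P(28)=-\frac1{12}e_{28},
 &P(29)=-\frac18e_{29}.
\end{array}
\]
Moreover $P(30)=3e_{10}$, and $P(k)=-\frac1{24}e_k$ for $k=6,23,24,25$. The
other classes go to zero. We substitute \eqref{G} and read off the coefficient
of each $e_k$ in $P(E)=0$.
\begin{equation}\tag{P}\label{P}
\begin{aligned}
e_6:&&\tfrac1{24}c_6&=c_4-3c_3,\\
e_{10}:&&\tfrac1{24}c_{10}&=3c_{30}-\tfrac1{24}c_8-\tfrac1{576}c_3,\\
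e_{15}:&&\tfrac1{24}c_{15}&=c_8+\tfrac1{80}c_3,\\
e_{16}:&&\tfrac1{24}c_{16}&=c_7-c_8+\tfrac1{30}c_3,\\
e_{17}:&&\tfrac1{24}c_{17}&=c_7-\tfrac1{48}c_3,\\
e_{18}:&&\tfrac1{24}c_{18}&=2c_9-c_8-\tfrac1{24}c_{14}-\tfrac1{48}c_3,\\
e_{19}:&&\tfrac1{12}c_{19}&=2c_{10}-c_8-\tfrac1{24}c_{15}-\tfrac{23}{240}c_3,\\
e_{23}:&&\tfrac1{24}c_{23}&=c_{13}-2c_8-\tfrac7{30}c_3,\\
e_{24}:&&\tfrac1{24}c_{24}&=c_{12}-2c_8-\tfrac1{30}c_3,\\
e_{25}:&&\tfrac1{24}c_{25}&=c_{11}-\tfrac1{30}c_3,\\
e_{27}:&&\tfrac1{24}c_{27}&=c_{16}-\tfrac45c_3,\\
e_{28}:&&\tfrac1{12}c_{28}&=c_{18}-c_{14}-c_{15}-\tfrac45c_3,\\
e_{29}:&&\tfrac18c_{29}&=c_{19}-c_{15}-\tfrac{13}{10}c_3.
\end{aligned}
\end{equation}

\subsection*{Tails of genus two}
Here we can discard elliptic tails altogether. Let $T\subset H^*(\Mbar_{2,1})$
be the push-forward of $H^*(\Mbar_{1,2})\otimes1$ from
$\Mbar_{1,2}\times\Mbar_{1,1}$, and write $\equiv$ for equality modulo $T$.
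The classes $\psi,D,A,B,C,U,V$ are independent modulo $T$, as one sees in each
codimension.
\begin{itemize}
\item The section $x=y$ of $\Mbar_{2,2}\to\Mbar_{2,1}$ pushes $\psi$, $D$ and
$\w{y\mu}_1\w{\mu}_1$ forward to $e_6$, $e_{16}$ and $e'$.
\item The five strata in \eqref{M}, of which the last two span $T\cap H^4$,
pull back to positive combinations of disjoint sets of the $e_k$.
\item The divisors $(\psi,\eta)$ have degrees $(1,1)$ on $U$, $(0,1)$ on $V$,
and $(0,0)$ on $T\cap H^6$.
\end{itemize}
We have $\psi B=0$, and \eqref{R} gives $\psi D\equiv2B+\frac1{24}C$ and
$\psi A\equiv\frac1{24}U$. On $\Mbar_{0,5}$, the class $\psi_y$ is the sum of
the divisors separating $y$ from two chosen points. Choosing them on the same
loop of $C$, and then on different loops, gives
\[
\psi C=U+2V=\w{y\mu\nu\al}\w{\mu\nu\al}+2V .
\]

An elliptic tail survives every cut or split for $\xi_2$. If it lands on the
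genus two side, the term lies in $T$. If it lands on the genus one side, then
$x$ and $i$ lie on a trivalent rational vertex and the integral is zero. So
$Q\equiv0$ on the thirteen classes with elliptic tails.

For the other classes, the genus one side contributes $\frac1{24}$ if it is
$\w{xi}_1$ and $1$ if it is $\w{xi\al\al}$, in both cases with or without one
$\psi$ class. If it consists of two trivalent rational vertices, it
contributes $1$ when undecorated and $0$ otherwise. Six graphs have an edge to
cut, and by stability these admit no split:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
Q(2)=-\psi,&Q(4)=-(1+\psi)\psi,&Q(7)=-(1+\psi)D,\\
Q(9)=-\frac1{24}(1+\psi)C,&Q(14)=-\frac1{24}(1+\psi)A,&Q(22)=-\frac1{24}B.
\end{array}
\]
The splits give
\begin{gather*}
Q(3)=\tfrac1{24}A,\qquad Q(8)=D+A+\tfrac1{24}U,\qquad Q(11)=D,\\
Q(12)=\tfrac1{24}V,\qquad Q(13)=B,\qquad Q(21)=\tfrac1{24}U,\qquad Q(30)=3C.
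\end{gather*}
The splits of (1) and (5) vanish because of their $\psi$ classes, and (20) and
(26) admit neither move. Expanding by \eqref{M} and the products above, we get
from $Q(E)\equiv0$ the equations
\begin{align}
\psi:&& c_2&=-c_4,\tag{Q1}\label{Q1}\\
D:&& c_7&=c_8+c_{11},\tag{Q2}\label{Q2}\\
A:&& \tfrac1{24}c_{14}&=c_8+\tfrac1{24}c_3+\tfrac1{240}c_4,
 \tag{Q3}\label{Q3}\\
U:&& s&=c_9+\tfrac1{24}c_{14},\tag{Q4}\label{Q4}\\
C:&& 72c_{30}&=c_7+c_9+\tfrac1{40}c_4,\tag{Q5}\label{Q5}\\
V:&& c_{12}&=2c_9,\tag{Q6}\label{Q6}\\
B:&& c_{13}-\tfrac1{24}c_{22}&=2c_7+\tfrac1{10}c_4.\tag{Q7}\label{Q7}
\end{align}

\section{Solving the equations}

We begin with the classes having a genus two vertex. By \eqref{I1},
$c_6=236160t$. Then \eqref{I2} and the first line of \eqref{P} read
\[
c_3+c_4=7920t,\qquad c_4-3c_3=9840t .
\]
So $c_3=-480t$ and $c_4=8400t$. Now \eqref{Q1} gives $c_2=-8400t$, and
\eqref{I3} gives $c_5=14400t$.

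Subtracting \eqref{I4} from \eqref{I8} gives $c_{11}=-24t$. Equations
\eqref{Q2}--\eqref{Q4} become
\[
c_7=c_8-24t,\qquad \tfrac1{24}c_{14}=c_8+15t,\qquad s=c_8+c_9+15t,
\]
and so \eqref{Q5} and \eqref{I4} read
\[
72c_{30}-s=171t,\qquad 24c_{30}+s=45t .
\]
Hence $c_{30}=\frac94t$ and $s=-9t$. Then \eqref{I5} gives $c_{12}=-30t$, and
\eqref{Q6} gives $c_9=-15t$. It follows that $c_8=-9t$, $c_{21}=0$,
$c_7=-33t$ and $c_{14}=144t$.

Next, \eqref{I6} and \eqref{Q7} read
\[
c_{13}+\tfrac1{24}c_{22}=654t,\qquad c_{13}-\tfrac1{24}c_{22}=774t .
\]
So $c_{13}=714t$ and $c_{22}=-1440t$. Equation \eqref{I7} gives $c_{20}=576t$,
and \eqref{I9} gives $c_{26}=9504t$.

The remaining lines of \eqref{P}, taken in order, give
\[
\begin{array}{llll}
c_{10}=191t,&c_{15}=-360t,&c_{16}=-960t,&c_{17}=-552t,\\
c_{18}=-408t,&c_{19}=5424t,&c_{23}=20256t,&c_{24}=96t,\\
c_{25}=-192t,&c_{27}=-13824t,&c_{28}=2304t,&c_{29}=51264t.
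\end{array}
\]

Every $c_k$ is thus a fixed multiple of $t$. Since the $c_k$ are not all zero,
$t\neq0$, and the relation is unique up to a scalar. Taking $t=1/120960$, so
that $c_1=-1$, yields the coefficients in the Theorem. \qed

\begin{thebibliography}{CJWZ}

\bibitem[AC]{AC} E.~Arbarello and M.~Cornalba, \emph{Combinatorial and
algebro-geometric cohomology classes on the moduli spaces of curves},
J. Algebraic Geom. 5 (1996).

\bibitem[AL]{AL} D.~Arcara and Y.-P.~Lee, \emph{A new tautological relation in
$\Mbar_{3,1}$ via the invariance constraint}, Canad. Math. Bull. 52 (2009).
We refer to the 2005 preprint, arXiv:math/0503184.

\bibitem[Be]{Be} J.~Bergstr\"om, \emph{Cohomology of moduli spaces of curves of
genus three via point counts}, J. Reine Angew. Math. 622 (2008), 155--187.

\bibitem[CL]{CL} S.~Canning and H.~Larson, \emph{On the Chow and cohomology
rings of moduli spaces of stable curves}, arXiv:2208.02357.

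\bibitem[CJWZ]{CJWZ} E.~Clader, F.~Janda, X.~Wang and D.~Zakharov,
\emph{Topological recursion relations from Pixton's formula},
arXiv:1704.02011.

\bibitem[CH]{CH} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to
families of stable varieties, with applications to the moduli space of curves},
Ann. Sci. \'Ec. Norm. Sup\'er. 21 (1988).

\bibitem[Fa1]{Fa1} C.~Faber, \emph{Algorithms for computing intersection
numbers on moduli spaces of curves, with an application to the class of the
locus of Jacobians}, in: New trends in algebraic geometry, Cambridge Univ.
Press, 1999, 93--109.

\bibitem[Fa2]{Fa2} C.~Faber, \emph{A conjectural description of the
tautological ring of the moduli space of curves}, in: Moduli of curves and
abelian varieties, Vieweg, 1999.

\bibitem[FSZ]{FSZ} C.~Faber, S.~Shadrin and D.~Zvonkine, \emph{Tautological
relations and the $r$-spin Witten conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er.
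43 (2010).

\bibitem[Ge]{Ge} E.~Getzler, \emph{Topological recursion relations in genus 2},
in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World
Scientific, 1998, 73--106.

\bibitem[GL]{GL} E.~Getzler and E.~Looijenga, \emph{The Hodge polynomial of
$\Mbar_{3,1}$}, arXiv:math/9910174.

\bibitem[GP]{GP} T.~Graber and R.~Pandharipande, \emph{Constructions of
nontautological classes on moduli spaces of curves}, Michigan Math. J. 51
(2003).

\bibitem[KL]{KL} T.~Kimura and X.~Liu, \emph{A genus-3 topological recursion
relation}, Comm. Math. Phys. 262 (2006); arXiv:math/0502457.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Towards an enumerative geometry of the
moduli space of curves}, in: Arithmetic and geometry II, Birkh\"auser, 1983.

\bibitem[Po]{Po} M.~Polito, \emph{The fourth tautological group of
$\Mbar_{g,n}$ and relations with the cohomology}, arXiv:math/0005129.

\bibitem[Wa]{Wa} X.~Wang, \emph{A genus-4 topological recursion relation for
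Gromov--Witten invariants}, arXiv:1608.08854.

\end{thebibliography}

\end{document}
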